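\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\glN}{\widehat{\mathfrak{gl}}_N}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nk}{\mathsf{N}}
\newcommand{\db}{\overline{d}}
\newcommand{\qn}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}

\title{The Non-Stationary $\glN$ Difference Equation\\
and Affine Laumon Space: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Awata, Hasegawa, Kanno, Ohkawa, Shakirov, Shiraishi and Yamada introduced a
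non-stationary $\glN$ Hamiltonian and showed that its factorized and normal
ordered forms agree. They conjectured that it fixes the affine Laumon partition
function, and deduced from the conjecture a quantum Fuji--Suzuki--Tsuda equation
in the four-dimensional limit. We give short proofs of all three statements,
including the conjecture for every $N$. The agreement of the forms comes from one
$q$-oscillator relation. The conjecture comes from exchanging the order of a sum
over interlacing tuples of partitions, where both inner sums are evaluated by
Milne's summation formula.
\end{abstract}

\section{Introduction}

Shakirov \cite{Sh} found a non-stationary difference equation for a $q$-Virasoro
conformal block. It was conjectured in \cite{I}, and proved in \cite{II}, that
the affine Laumon partition function of type $A_1^{(1)}$ solves this equation.
The paper \cite{III} extends the equation to $\glN$. Its main claim is that the
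partition function of type $A_{N-1}^{(1)}$ is again a solution; for $N\ge3$ this
is left there as a conjecture, checked by computer in low degree. We prove this
claim for all $N$ (Theorem~\ref{thm:main}). We also give shorter proofs of the
equivalence of the three definitions of the Hamiltonian
(Theorem~\ref{thm:forms}) and of the four-dimensional limit theorem
(Theorem~\ref{thm:4d}), which becomes unconditional. No result of
\cite{I,II,III} is used in the proofs.

We begin with the definitions of \cite{III}. The variables $x_i$ and the
parameters $b_i,d_i,\db_i$ are $N$-periodic in $i\in\Z$, and there are two more
parameters $q,\kappa$. Put $\varphi(z)=(z;q)_\infty$, $e_q(z)=1/\varphi(z)$,
$\vartheta_i=x_i\partial/\partial x_i$,
$\vartheta_i'=\vartheta_i-\vartheta_{i-1}$, and
\[
\hat x_i=d_i\db_i\,x_iq^{\vartheta_i'},\qquad
\check x_i=x_iq^{-\vartheta_i'},\qquad
\Lambda=x_1\cdots x_N,\qquad
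c=q^{1-N}\Lambda\prod_{i=1}^Nd_i\db_i .
\]
All operators act on formal power series in $x_1,\dots,x_N$. Normal ordering
means ${:}F(x,\vartheta){:}\,x^k=F(x,k)x^k$.

\begin{Definition}[non-stationary $\glN$ Hamiltonian]
Let $\Delta=\sum_{i=1}^N\vartheta_i\vartheta_i'
=\frac12\sum_{i=1}^N(\vartheta_i')^2$, and let $\mathsf T$ be the substitution
$x_i\mapsto\tau_ix_i$ with $\tau_i=\kappa b_i/b_{i+1}$. Then
\[
\mathcal H=q^{\Delta/2}\A_L\A_C\A_R\,q^{\Delta/2}\,\mathsf T,\qquad
\A_C=\prod_{i=1}^N\frac1{\varphi(d_ix_i)\varphi(\db_ix_i)},
\]
where the outer blocks, in normal ordered form, are
\[
\A_L^{-1}={:}\prod_{i=1}^N\frac1{\varphi(\check x_i)}{:},\qquad
\A_R={:}\prod_{i=1}^N\varphi(\hat x_i){:}.
\]
\end{Definition}

\begin{Definition}[factorized forms]
For $N\ge2$ let $G_L=\varphi(-\check x_1)\cdots\varphi(-\check x_{N-2})$ and
$G_R=\varphi(-\hat x_{N-2})\cdots\varphi(-\hat x_1)$. The blocks of simple root
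type (s) and of higher root type (h) are
\begin{align*}
\A_L^{(\mathrm s)}&=G_L^{-1}e_q(-\check x_0)G_L\cdot
 e_q(-\check x_{N-1})\cdots e_q(-\check x_1)\,\varphi(\Lambda),\\
\A_R^{(\mathrm s)}&=\varphi(c)\,e_q(-\hat x_1)\cdots e_q(-\hat x_{N-1})\cdot
 G_R\,e_q(-\hat x_0)G_R^{-1},\\
\A_L^{(\mathrm h)}&=e_q(-\check x_0)e_q(-\check x_0\check x_1)\cdots
 e_q(-\check x_0\cdots\check x_{N-2})\cdot
 e_q(-\check x_{N-1})\cdots e_q(-\check x_1)\,\varphi(\Lambda),\\
\A_R^{(\mathrm h)}&=\varphi(c)\,e_q(-\hat x_1)\cdots e_q(-\hat x_{N-1})\cdot
 e_q(-\hat x_{N-2}\cdots\hat x_0)\cdots e_q(-\hat x_1\hat x_0)e_q(-\hat x_0).
\end{align*}
\end{Definition}

\begin{Theorem}[{\cite[Propositions 2.3 and 2.9]{III}}]\label{thm:forms}
For $N\ge2$ we have $\A_L=\A_L^{(\mathrm s)}=\A_L^{(\mathrm h)}$ and
$\A_R=\A_R^{(\mathrm s)}=\A_R^{(\mathrm h)}$.
\end{Theorem}

\subsection{Affine Laumon partition function: Main theorem}

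Write $[u]=u^{-1/2}-u^{1/2}$ and $[u]_n=[u][qu]\cdots[q^{n-1}u]$. Congruences are
modulo $N$.

\begin{Definition}[affine Laumon partition function]
The orbifolded Nekrasov factor of two partitions $\lambda,\mu$ is
\begin{equation}\label{Nek}
\Nk^{(k)}_{\lambda,\mu}(u)=
\prod_{\substack{r\ge s\ge1\\ r-s\equiv k}}
[uq^{\lambda_{r+1}-\mu_s}\kappa^{r-s}]_{\lambda_r-\lambda_{r+1}}
\prod_{\substack{s\ge r\ge1\\ s-r\equiv-k-1}}
[uq^{\lambda_r-\mu_s}\kappa^{r-s-1}]_{\mu_s-\mu_{s+1}}.
\end{equation}
In an $N$-tuple of partitions $\lambda=(\lambda^{(1)},\dots,\lambda^{(N)})$, give
row $r$ of $\lambda^{(j)}$ the color $j+r-1$ modulo $N$, and let $k_i(\lambda)$
count the boxes of color $i$. With $a_i=q\kappa b_{i-1}/d_{i-1}$ and
$c_i=b_i/\db_i$, set
\begin{equation}\label{psi}
\psi=\sum_{\lambda}\prod_{j,l=1}^N
\frac{\Nk^{(l-j)}_{\varnothing,\lambda^{(l)}}(a_j/b_l)\,
      \Nk^{(l-j)}_{\lambda^{(j)},\varnothing}(b_j/c_l)}
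     {\Nk^{(l-j)}_{\lambda^{(j)},\lambda^{(l)}}(b_j/b_l)}
\prod_{i=1}^N\left(\sqrt{\frac{d_i\db_i}{q\tau_i}}\;x_i\right)^{k_i(\lambda)}.
\end{equation}
\end{Definition}

\begin{Theorem}[{\cite[Conjecture 1.6]{III}}]\label{thm:main}
For every $N\ge1$ we have $\mathcal H\psi=\psi$.
\end{Theorem}

We move $q^{\Delta/2}\A_L$ to the other side of the equation and compute both
sides explicitly. Each becomes a sum over pairs $\lambda\subset\mu$ that differ
by horizontal strips. Summing over $\lambda$ first gives the same result on the
two sides, separately for each $\mu$ (Proposition~\ref{prop:key}).

\subsection{Four-dimensional limit}

Set $q=e^h$, $d_i=q^{m_i}$, $\db_i=q^{\tilde m_i}$ and $\tau_i=q^{\gamma_i}$,
with $\gamma_i$ generic.\footnote{Thus $q^{\gamma_i}$ is the multiplier of $x_i$
in $\mathsf T$, as it is in the operator $A_1$ of \cite[Section 5]{III}. The
parameter list there has $b_{i+1}/b_i$ in place of $b_i/b_{i+1}$.}
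The next statement is \cite[Theorem 5.2]{III}, where Theorem~\ref{thm:main}
appears as a hypothesis.

\begin{Theorem}\label{thm:4d}
The coefficientwise limit $\psi_{4d}=\lim_{h\to0}\psi$ exists and satisfies the
quantum Fuji--Suzuki--Tsuda equation
\begin{equation}\label{FST}
\sum_{i=1}^N\Bigl\{\vartheta_i(\vartheta_i'+\gamma_i)
+\frac{U_i(x)}{1-\Lambda}(m_i+\vartheta_i')(\tilde m_i+\vartheta_i')\Bigr\}
\psi_{4d}=0,
\end{equation}
where $U_i(x)=x_i+x_ix_{i+1}+\dots+x_ix_{i+1}\cdots x_{i+N-1}$.
\end{Theorem}

\subsection{Several remarks}

\noindent\textbf{1.3.1.}
The proof of Theorem~\ref{thm:main} for $N=2$ in \cite{II} truncates the masses,
identifies the Hamiltonian with an $R$-matrix and $\psi$ with a Jackson integral,
invokes the $q$-KZ equation for that integral, and then returns to generic
masses. Sections 3 and 4 of \cite{III} extend the two identifications to all $N$,
but they lead to different quantum groups. Our argument needs none of these
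steps, and we do not reprove the two identifications. Its only inputs are the
$q$-binomial theorem and the residue theorem for one rational function of one
variable.

\medskip\noindent\textbf{1.3.2.}
In \cite{III}, Theorem~\ref{thm:forms} is obtained by an induction with the
pentagon identity, followed by a $q$-multinomial resummation in $N$ auxiliary
operators. Further pentagon computations give the Dynkin symmetry. We keep the
expansion and the type of conjugation used there, but we cut the cycle so that
only two operators remain. They satisfy the $q$-oscillator relation, and the rest
is independent of $N$. Identities for $q$-exponentials in such variables are
classical, see \cite{Ko}. Cyclically symmetric quantum dilogarithm products were
studied in \cite{BV,FP}.

\medskip\noindent\textbf{1.3.3.}
The summations in Section~\ref{sec:sums} are not new. The first is Milne's
fundamental theorem \cite{Mi1}, and we follow the inductive proof in
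\cite[Section~2]{Ro}. The second is a limit of the first, a multiple
$q$-Chu--Vandermonde sum of the kind found in \cite{Mi2}. We include both proofs.
The arrays and the tangent character in Section~\ref{sec:main} are standard for
affine Laumon spaces \cite{FFNR,FR}. The sum over interlacing pairs was suggested
by the correspondences used by Negu\c{t} \cite{Ne} and by the fermionic recursion
for the theory without matter \cite{BF}. Multiple hypergeometric identities are
related to these partition functions through wall-crossing in \cite{OS,Yo}. The
observation that the equation expresses a symmetry under inversion of all
parameters is from \cite[Appendix~B]{III}.

\medskip\noindent\textbf{1.3.4.}
Two recent preprints treat nearby questions. Di Francesco and Kedem \cite{DK}
prove a difference equation for a non-stationary $\glN$ affine Laumon function,
and \cite{WC} studies quantum difference equations by wall-crossing. We have seen
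only excerpts of these works. In those of \cite{DK} the function carries no mass
parameters. We use neither work, and we have not been able to compare their
arguments with ours in detail.

\subsection{Organization of the paper}

Section~\ref{sec:forms} proves Theorem~\ref{thm:forms} and is independent of the
later sections. Section~\ref{sec:sums} establishes the two summations, and
Section~\ref{sec:main} applies them to prove Theorem~\ref{thm:main}.
Section~\ref{sec:4d} takes the four-dimensional limit.

\subsection{Notations and convention}

Unless they are specialized, the parameters are independent indeterminates. We
adjoin their square roots and take square roots of monomials multiplicatively.
The symbol $\varphi(z)$ stands for the formal series
$\exp(-\sum_{n\ge1}z^n/(n(1-q^n)))$. We use $e_q(qz)=(1-z)e_q(z)$ and the
$q$-binomial theorem \cite[Section~1.3]{GR}: for commuting $a,b$,
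\begin{equation}\label{qbin}
\frac{\varphi(b)}{\varphi(a)}
=\sum_{s\ge0}\frac{(a-b)(a-qb)\cdots(a-q^{s-1}b)}{(q;q)_s}.
\end{equation}
Sums and products over $i$ run over one period. For an $N$-periodic sequence $k$
we write $k_i'=k_i-k_{i-1}$ and
$\Delta(k)=\sum_ik_ik_i'=\frac12\sum_i(k_i')^2$. The sum of the entries of a
multi-index $\rho$ is $|\rho|$.

A \emph{character} is a Laurent polynomial $f=\sum_wn_ww$ in the parameters, with
monomials $w$ and coefficients $n_w\in\Z$. We put
\[
f^*=\sum_wn_ww^{-1},\qquad \rk f=\sum_wn_w,\qquad
\det f=\prod_ww^{n_w},\qquad [f]=\prod_w[w]^{n_w},
\]
the last only when $f$ has no constant term. Then
\begin{equation}\label{rules}
[f+g]=[f][g],\qquad [f^*]=(-1)^{\rk f}[f].
\end{equation}
For $n\in\Z$ let $\qn n=(1-q^n)/(1-q)$, a character of rank $n$ and determinant
$q^{n(n-1)/2}$. For $n\ge0$ we have
$[u]_n=[u\qn n]=\det(u\qn n)^{-1/2}(u;q)_n$.

\section{Three forms of the Hamiltonian}\label{sec:forms}

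\subsection{A $q$-oscillator identity}

\begin{Lemma}\label{lem:osc}
Suppose that $vu-quv=(1-q)c$ and that $c$ commutes with $u$ and $v$. Then, as
formal series,
\[
\sum_{s\ge0}\frac{e_q(q^su)\,v^s}{(q;q)_s}=\varphi(c)\,e_q(v)\,e_q(u).
\]
\end{Lemma}

\begin{proof}
Induction gives $vu^r=q^ru^rv+(1-q^r)cu^{r-1}$, so
$e_q(qtu)v=(v-tc)e_q(tu)$ for a scalar $t$. Hence
$e_q(q^su)v^s=(v-q^{s-1}c)\cdots(v-c)\,e_q(u)$. Now apply \eqref{qbin}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:forms}}

For $N\ge3$ we have $\hat x_i\hat x_{i+1}=q\hat x_{i+1}\hat x_i$, and variables
that are not cyclic neighbors commute. For $N=2$ the two variables commute. The
product $\hat x_{N-1}\cdots\hat x_1\hat x_0$ equals $c$ and commutes with every
$\hat x_i$. If $ab=qba$, then $e_q(qz)=(1-z)e_q(z)$ gives
\[
e_q(-a)\,b\,e_q(-a)^{-1}=b(1+a),\qquad e_q(-b)^{-1}a\,e_q(-b)=(1+b)a.
\]
Put $H=G_R^{-1}=e_q(-\hat x_1)\cdots e_q(-\hat x_{N-2})$. Conjugating by one
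factor at a time, we get
\begin{equation}\label{conj}
H\hat x_{N-1}H^{-1}=\sum_{j=1}^{N-1}\hat x_{N-1}\cdots\hat x_j,\qquad
H^{-1}\hat x_0H=\sum_{j=0}^{N-2}\hat x_j\cdots\hat x_0 .
\end{equation}
Let $u=-\hat x_0$ and $v=-H\hat x_{N-1}H^{-1}$. In the first sum, a term $w$ with
$j\ge2$ satisfies $w\hat x_0=q\hat x_0w$, while the term with $j=1$ satisfies
$w\hat x_0=\hat x_0w=c$. Therefore $vu-quv=(1-q)c$.

Acting on a monomial shows that
$\hat x_0^{r_0}\cdots\hat x_{N-1}^{r_{N-1}}
=q^{-r_0r_{N-1}+\sum_i\binom{r_i}2}\,{:}\prod_i\hat x_i^{r_i}{:}$.
Expanding each $\varphi(\hat x_i)$ by \eqref{qbin}, we obtain
\begin{equation}\label{cyclic}
\A_R=\sum_{r_0,\dots,r_{N-1}\ge0}q^{r_0r_{N-1}}
\frac{(-\hat x_0)^{r_0}}{(q;q)_{r_0}}\cdots
\frac{(-\hat x_{N-1})^{r_{N-1}}}{(q;q)_{r_{N-1}}}.
\end{equation}
Sum over all indices except $s=r_{N-1}$ and use Lemma~\ref{lem:osc}:
\[
\A_R=\sum_{s\ge0}\frac{e_q(q^su)v^s}{(q;q)_s}\,H
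=\varphi(c)\,He_q(-\hat x_{N-1})H^{-1}e_q(-\hat x_0)H=\A_R^{(\mathrm s)}.
\]

The terms $w_j=\hat x_j\cdots\hat x_0$ of the second sum in \eqref{conj} satisfy
$w_jw_l=qw_lw_j$ for $j<l$. Sch\"utzenberger's formula
\cite[Proposition~3.1]{Ko} states that $e_q(a+b)=e_q(b)e_q(a)$ when $ab=qba$. It
gives $H^{-1}e_q(-\hat x_0)H=e_q(-w_{N-2})\cdots e_q(-w_0)$, that is,
$\A_R^{(\mathrm s)}=\A_R^{(\mathrm h)}$.

Finally, in these identities replace $q$ by $q^{-1}$ and then each $d_i\db_i$ by
$q^{-1}$. The series $\varphi(z)$ becomes $1/\varphi(qz)$, the operator
$\hat x_i$ becomes $q^{-1}\check x_i$, and $c$ becomes $q^{-1}\Lambda$. Also
$w_j$ becomes
$q^{-j-1}\check x_j\cdots\check x_0=q^{-1}\check x_0\cdots\check x_j$. So the
three right blocks turn into the inverses of the three left blocks, which
therefore agree as well.\qed

\begin{Corollary}[{cf.\ \cite[Corollary 2.8]{III}}]
For $N\ge3$, the block $\A_R$ is fixed by the automorphism
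$\hat x_i\mapsto\hat x_{i+1}$ and by the anti-automorphism
$\hat x_i\mapsto\hat x_{N-1-i}$. The same holds for $\A_L$ and the $\check x_i$.
\end{Corollary}

\begin{proof}
The reflection permutes the terms of \eqref{cyclic}. Moving $\hat x_0^{r_0}$ to
the right end changes $q^{r_0r_{N-1}}$ into $q^{r_1r_0}$, which gives the
rotation. The substitution above transfers both statements to $\A_L$.
\end{proof}

\section{Two summation formulas}\label{sec:sums}

Let $J$ be a finite set and let $u_j,v_j$ $(j\in J)$ be indeterminates. For
$\rho\in\Z_{\ge0}^J$ put
\[
R_\rho=\sum_ju_j\qn{\rho_j},\qquad
X_\rho=\sum_ju_jq^{\rho_j}=X_0-(1-q)R_\rho,\qquad Y=\sum_jv_j,
\]
and
\begin{equation}\label{w}
w_\rho=[R_\rho(Y-X_\rho)^*]
=\prod_{j,l\in J}\frac{[u_j/v_l]_{\rho_j}}{[q^{-\rho_l}u_j/u_l]_{\rho_j}}.
\end{equation}
If $v_j$ is specialized to $u_jq^{\nu_j}$ with $\nu_j\in\Z_{\ge0}$, the product
vanishes unless $\rho_j\le\nu_j$.

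\begin{Proposition}[\cite{Mi1}]\label{prop:Milne}
With $z=\prod_ju_j/v_j$, we have
$\displaystyle\sum_{|\rho|=s}w_\rho=(-1)^s\frac{[z]_s}{[q]_s}$ for all $s\ge0$.
\end{Proposition}

\begin{proof}
Let $L_j(t;v)=\prod_l[t_j/v_l]\big/\prod_{l\ne j}[t_j/t_l]$ and
$Z=\prod_lt_l/v_l$. The rational form
$\prod_l([y/v_l]/[y/t_l])\,dy/y$ has residues $Z^{-1/2}$ at $0$, $-Z^{1/2}$ at
$\infty$, and $-L_j(t;v)$ at $t_j$. Thus
\begin{equation}\label{pf}
\sum_jL_j(t;v)=[Z].
\end{equation}
Let $\sigma$ be obtained from $\rho$ by adding $1$ to $\rho_j$, and put
$y=u_jq^{\rho_j}$. From $R_\sigma=R_\rho+y$ and $X_\sigma=X_\rho-(1-q)y$ we get
\[
R_\sigma(Y-X_\sigma)^*-R_\rho(Y-X_\rho)^*
=\bigl\{1+y(Y-X_\rho)^*\bigr\}-\bigl\{1+qy(X_0-X_\sigma)^*\bigr\}^*.
\]
The characters in braces have rank $1$ and no constant term. Their brackets are
$L_j(uq^\rho;v)$ and $L_j(uq^\sigma;u)$, where $uq^\rho=(u_lq^{\rho_l})_l$. By
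\eqref{rules},
\[
w_\sigma\,L_j(uq^\sigma;u)=-w_\rho\,L_j(uq^\rho;v).
\]
Sum this over $j$ and over $|\rho|=s$. Since $L_j(uq^\sigma;u)=0$ when
$\sigma_j=0$, formula \eqref{pf} gives
$[q^{s+1}]\sum_{|\sigma|=s+1}w_\sigma=-[zq^s]\sum_{|\rho|=s}w_\rho$. The claim
follows by induction from $w_0=1$.
\end{proof}

\begin{Proposition}\label{prop:CV}
Let $\nu\in\Z_{\ge0}^J$ and let $u_\circ,v_\circ$ be two more indeterminates. Put
$z=q^{-|\nu|}u_\circ/v_\circ$ and $E=z\qn{|\nu|}-q^{-1}u_\circ R_\nu^*$. Then, for
either sign,
\begin{equation}\label{CV}
\sum_{0\le\rho\le\nu}z^{\pm|\rho|/2}
\bigl[R_\rho(X_\nu+v_\circ-X_\rho)^*-q^{-1}u_\circ R_\rho^*\bigr]
=(\det E)^{\pm1/2}\,[E].
\end{equation}
\end{Proposition}

\begin{proof}
All characters inside the brackets have rank $0$. By \eqref{rules}, inverting the
square roots of all parameters exchanges the two signs, so we treat the upper
one. As the identity is rational in these square roots, we may take the
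parameters to be generic positive numbers with $q<1$.

Denote the bracket on the left of \eqref{CV} by $C_\rho$, and put
$B=q^{-1}u_\circ R_\nu^*$. Apply Proposition~\ref{prop:Milne} to
$J\sqcup\{\circ\}$ with $v_j=u_jq^{\nu_j}$ for $j\in J$, and with $s\ge|\nu|$. The
surviving terms are indexed by $0\le\rho\le\nu$, and the extra index is
$m=s-|\rho|$. With $t=u_\circ q^m$, such a term is the bracket of
$(R_\rho+u_\circ\qn m)(X_\nu+v_\circ-X_\rho-t)^*$. Since
$u_\circ\qn m(X_\nu-X_\rho)^*=q^{-1}(u_\circ-t)(R_\nu-R_\rho)^*$, the proposition
reads
\begin{equation}\label{finite}
[B]\sum_{0\le\rho\le\nu}
\frac{C_\rho}{[R_\rho/t+q^{-1}t(R_\nu-R_\rho)^*]}\cdot
(-1)^{|\rho|}\frac{[zq^{|\nu|}]_m\,[q]_s}{[q]_m\,[z]_s}=1 .
\end{equation}
Let $s\to\infty$, so that $t\to0$. We have $[y]\sim y^{-1/2}$ as $y\to0$ and
$[y]\sim-y^{1/2}$ as $y\to\infty$, and also
$[y]_m/[q]_m=(q/y)^{m/2}(y;q)_m/(q;q)_m$. With
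$\varepsilon=(-1)^{|\rho|}q^{-(|\rho|+m|\nu|)/2}$, these give
\[
[R_\rho/t+q^{-1}t(R_\nu-R_\rho)^*]\sim\frac{\varepsilon}{(\det B)^{1/2}},\qquad
(-1)^{|\rho|}\frac{[zq^{|\nu|}]_m[q]_s}{[q]_m[z]_s}
\sim\frac{\varepsilon\,z^{|\rho|/2}}{(z;q)_{|\nu|}}.
\]
The sum \eqref{finite} has a fixed finite range, so in the limit
\[
\sum_\rho z^{|\rho|/2}C_\rho=\frac{(z;q)_{|\nu|}}{(\det B)^{1/2}[B]}
=(\det E)^{1/2}[E].\qedhere
\]
\end{proof}

\section{Affine Laumon partition function as a solution}\label{sec:main}

\subsection{Matter and vector multiplets}

Extend $\lambda^{(j)}$ periodically to $j\in\Z$. For integers $j\le i$ put
\[
\lambda_{i,j}=\lambda^{(j)}_{i-j+1},\qquad \beta_j=b_j\kappa^{-j},\qquad
K_{i,j}=\beta_j\qn{\lambda_{i,j}},\qquad
K_i=K_i(\lambda)=\sum_{j\le i}K_{i,j}.
\]
For fixed $i$, the numbers $\lambda_{i,j}$ are the lengths of the rows of color
$i$. Hence $\rk K_i=k_i(\lambda)$. Note that $\tau_i=\beta_i/\beta_{i+1}$ and that
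\begin{equation}\label{generic}
\beta_j/\beta_l\notin q^{\Z}\qquad\text{for all integers }j\ne l.
\end{equation}
Shifting all indices by $N$ multiplies $\beta_j$ and $K_{i,j}$ by $\kappa^{-N}$.
Expressions such as $K_i/\beta_i$ and $K_{i+1}K_i^*$ are therefore periodic, and
we may shift $i$ when we sum them.

\begin{Lemma}\label{lem:weight}
The ratio of Nekrasov factors in \eqref{psi} equals
\[
W(\lambda)=(-1)^{|k(\lambda)|}
\Bigl[\sum_i(d_i+\db_i)K_i/\beta_i-V(\lambda)\Bigr],
\]
where
\begin{equation}\label{V}
V(\lambda)=\sum_i\bigl\{K_i/\beta_i+q^{-1}\beta_{i+1}K_i^*
+(1-q^{-1})(K_{i+1}-K_i)K_i^*\bigr\}
\end{equation}
is a sum of $2|k(\lambda)|$ monomials different from $1$.
\end{Lemma}

\begin{proof}
When one partition is empty, the products \eqref{Nek} telescope:
\[
\Nk^{(k)}_{\mu,\varnothing}(u)=\prod_{m\ge0,\;m\equiv k}[u\kappa^m]_{\mu_{m+1}},
\qquad
\Nk^{(k)}_{\varnothing,\mu}(u)
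=\prod_{m\ge0,\;m\equiv-k-1}[uq^{-\mu_{m+1}}\kappa^{-m-1}]_{\mu_{m+1}}.
\]
So the row of length $\ell=\lambda_{i,j}$ contributes
$[\db_i\beta_j/\beta_i]_\ell$ through $c_i$, and
$[q^{1-\ell}\beta_i/(d_i\beta_j)]_\ell=(-1)^\ell[d_i\beta_j/\beta_i]_\ell$ through
$a_{i+1}$. This accounts for the numerator.

In the denominator $\Nk^{(l-j)}_{\lambda^{(j)},\lambda^{(l)}}(b_j/b_l)$, let
$i\in\{1,\dots,N\}$ be the color of row $s$ of $\lambda^{(l)}$. Choose the
representatives $j,l\in\Z$ so that $(r,s)=(i-j+1,i-l+1)$ in the first product of
\eqref{Nek}, and $(r,s)=(i-j+2,i-l+1)$ in the second. The ranges become
$j\le l\le i$ and $l<j\le i+1$. With $p_{i,j}=\beta_jq^{\lambda_{i,j}}$, the
factor is in both cases
\[
[p_{i+1,j}/p_{i,l}]_{\lambda_{i,m}-\lambda_{i+1,m}},\qquad m=\min(j,l).
\]
No bracket $[1]$ occurs: use \eqref{generic} if $j\ne l$, while for $j=l$ only
negative powers of $q$ appear. The whole denominator is thus the bracket of
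\[
\sum_i\Bigl\{\sum_{j\le l\le i}(K_{i,j}-K_{i+1,j})\,p_{i,l}^{-1}
+\sum_{l<j\le i+1}q^{-1}p_{i+1,j}\,(K_{i,l}-K_{i+1,l})^*\Bigr\}.
\]
Substitute $p_{i,l}^{-1}=\beta_l^{-1}-(1-q^{-1})K_{i,l}^*$ and
$q^{-1}p_{i+1,j}=q^{-1}\beta_j+(1-q^{-1})K_{i+1,j}$. The terms linear in $K$
telescope in $i$ to $\sum_i(K_i/\beta_i+q^{-1}\beta_{i+1}K_i^*)$. The quadratic
terms are
\[
(1-q^{-1})\sum_i\Bigl\{K_{i+1}K_i^*-\sum_{j\le l\le i}K_{i,j}K_{i,l}^*
-\sum_{l<j\le i+1}K_{i+1,j}K_{i+1,l}^*\Bigr\}.
\]
After the shift $i\mapsto i-1$ in the last sum, the two inner sums add up to
$K_iK_i^*$. This gives \eqref{V}, whose rank is $2|k(\lambda)|$.
\end{proof}

\subsection{The equation for the coefficients}

The equation $\mathcal H\psi=\psi$ is equivalent to
\begin{equation}\label{twosides}
{:}\prod_i\frac{\varphi(\hat x_i)}{\varphi(d_ix_i)}{:}\;q^{\Delta/2}\,\mathsf T\psi
={:}\prod_i\frac{\varphi(\db_ix_i)}{\varphi(\check x_i)}{:}\;q^{-\Delta/2}\psi .
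\end{equation}
By \eqref{qbin}, on the monomial $x^k$ the $i$-th ratio becomes
\[
\sum_{r\ge0}(d_iq^{k_i'})^{\pm r/2}\frac{[\db_iq^{k_i'}]_r}{[q]_r}
\Bigl(\sqrt{d_i\db_i/q}\;x_i\Bigr)^r,
\]
with the upper sign on the left and the lower sign on the right. So the
coefficients of $x^n$ on the two sides of \eqref{twosides} are
$\prod_i(d_i\db_i/q)^{n_i/2}$ times
\begin{equation}\label{F}
F_n^\pm=\sum_{k+r=n}\;\sum_{k(\lambda)=k}W(\lambda)\,g^{\pm1/2}
\prod_i\frac{[\db_iq^{k_i'}]_{r_i}}{[q]_{r_i}},\qquad
g=q^{\Delta(k)}\prod_i\tau_i^{k_i}(d_iq^{k_i'})^{r_i},
\end{equation}
where $k,r\in\Z_{\ge0}^N$. Theorem~\ref{thm:main} says that $F_n^+=F_n^-$. It
follows at once from the next formula, whose right-hand side does not involve the
sign.

\begin{Proposition}\label{prop:key}
For every $n\in\Z_{\ge0}^N$ and either sign,
\[
F_n^\pm=\sum_{k(\mu)=n}W(\mu)\prod_i[E_i],\qquad
E_i=\frac{d_i}{\beta_i}\bigl(K_{i+1}(\mu)-K_i(\mu)-\beta_{i+1}\qn{n_{i+1}'}\bigr),
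\]
where $\mu$ runs over $N$-tuples of partitions.
\end{Proposition}

\begin{Example}
For $N\ge2$ and $x^n=x_i$, the formula reads
\[
d_i^{\pm1/2}\frac{[\db_i]}{[q]}
-(q\tau_i)^{\pm1/2}\frac{[d_i][\db_i]}{[q][q\tau_i]}
=-\frac{[d_i/(q\tau_i)]\,[\db_i]}{[q][q\tau_i]}.
\]
\end{Example}

\subsection{Proof of Proposition~\ref{prop:key}}

Write $\lambda\prec\mu$ if $\mu_{i+1,j}\le\lambda_{i,j}\le\mu_{i,j}$ for all
$j\le i$, that is, if every $\mu^{(j)}/\lambda^{(j)}$ is a horizontal strip. For
fixed $\mu$, the entries $\lambda_{i,j}$ with $1\le i\le N$ range independently
over these intervals. For fixed $\lambda$, the entries $\mu_{i,j}$ with
$1\le i\le N$ range independently over
$\lambda_{i,j}\le\mu_{i,j}\le\lambda_{i-1,j}$, with no upper bound when $j=i$.

Fix $n$. All tuples below have at most $|n|$ boxes, so their entries with $i\ge0$
and $j<-|n|$ vanish. We let $j$ run over $j\ge-|n|$ only. For $\lambda\prec\mu$
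with $k(\lambda)=k$ and $k(\mu)=n$, put $K_i=K_i(\lambda)$, $M_i=K_i(\mu)$ and
$S_i=M_i-K_i$. Then $\rk S_i=r_i=n_i-k_i$. For $1\le i\le N$ define
\begin{align*}
P_i&=S_i\Bigl(\sum_{j<i}\beta_jq^{\lambda_{i-1,j}}
 -\sum_{j\le i}\beta_jq^{\mu_{i,j}}\Bigr)^{\!*}
 =-S_i/\beta_i+(1-q^{-1})S_i(M_i-K_{i-1})^*,\\
Q_i&=q^{-1}S_i^*\Bigl(\sum_{j\le i+1}\beta_jq^{\mu_{i+1,j}}
 -\sum_{j\le i}\beta_jq^{\lambda_{i,j}}\Bigr)
 =q^{-1}\beta_{i+1}S_i^*+(1-q^{-1})S_i^*(M_{i+1}-K_i).
\end{align*}
The monomials of $S_i$ are $\beta_jq^e$ with $\lambda_{i,j}\le e<\mu_{i,j}$. By
\eqref{generic} and the interlacing inequalities, $P_i$ and $Q_i$ have no
constant term.

\subsubsection{Step 1: Adding strips}

Fix $\lambda$ and $i$. Apply Proposition~\ref{prop:Milne} to the indices $j\le i$
with
\[
u_j=\beta_jq^{\lambda_{i,j}},\qquad
v_j=\beta_jq^{\lambda_{i-1,j}}\quad(j<i),\qquad v_i=\beta_i/\db_i,\qquad
\rho_j=\mu_{i,j}-\lambda_{i,j}.
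\]
The denominators in \eqref{w} remain nonzero by \eqref{generic}. Here
$z=\db_iq^{k_i'}$ and $R_\rho=S_i$. A term vanishes unless
$\mu_{i,j}\le\lambda_{i-1,j}$ for all $j<i$, and it then equals
$[P_i+\db_iS_i/\beta_i]$. Taking $s=r_i$ and substituting in \eqref{F}, we find
\begin{equation}\label{double}
F_n^\pm=\sum_{\lambda\prec\mu,\;k(\mu)=n}g^{\pm1/2}\,W(\lambda)
\prod_i(-1)^{r_i}[P_i+\db_iS_i/\beta_i].
\end{equation}

\subsubsection{Step 2: Exchanging the sums}

We have
\[
M_{i+1}M_i^*-K_{i+1}K_i^*=M_{i+1}S_i^*+S_{i+1}K_i^*,\qquad
M_iM_i^*-K_iK_i^*=S_iM_i^*+K_iS_i^*.
\]
Inserting these in \eqref{V} and shifting $i$ in $S_{i+1}K_i^*$ gives
$V(\mu)-V(\lambda)=\sum_i(Q_i-P_i)$. By Lemma~\ref{lem:weight},
\[
W(\lambda)\prod_i(-1)^{r_i}[P_i+\db_iS_i/\beta_i]
=W(\mu)\prod_i[Q_i-d_iS_i/\beta_i].
\]
Moreover $\Delta(k)+\sum_ir_ik_i'=\sum_in_ik_i'=\Delta(n)+\sum_ir_in_{i+1}'$, so
\[
g=g_n\prod_iz_i^{r_i},\qquad
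g_n=q^{\Delta(n)}\prod_i\tau_i^{n_i},\qquad z_i=d_iq^{n_{i+1}'}/\tau_i.
\]
For fixed $\mu$, the quantities $r_i$, $S_i$ and $Q_i$ depend only on the rows of
$\lambda$ of color $i$. The sum over $\lambda$ in \eqref{double} therefore splits
into a product:
\begin{equation}\label{split}
F_n^\pm=g_n^{\pm1/2}\sum_{k(\mu)=n}W(\mu)\prod_i\;
\sum_{(\lambda_{i,j})_{j\le i}}z_i^{\pm r_i/2}\,[Q_i-d_iS_i/\beta_i],
\end{equation}
where $\mu_{i+1,j}\le\lambda_{i,j}\le\mu_{i,j}$ in the inner sum.

\subsubsection{Step 3: Removing strips}

Fix $\mu$ and $i$. Apply Proposition~\ref{prop:CV} to the indices $j\le i$ with
\begin{gather*}
u_j=\beta_j^{-1}q^{-\mu_{i,j}},\qquad \nu_j=\mu_{i,j}-\mu_{i+1,j},\qquad
\rho_j=\mu_{i,j}-\lambda_{i,j},\\
u_\circ=d_i/\beta_i,\qquad v_\circ=\beta_{i+1}^{-1}q^{-\mu_{i+1,i+1}}.
\end{gather*}
Again no denominator vanishes. Now $R_\rho=q^{-1}S_i^*$, so the bracket on the
left of \eqref{CV} is $[Q_i-d_iS_i/\beta_i]$. Since
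$|\nu|=\mu_{i+1,i+1}-n_{i+1}'$, we have $z=z_i$. Also
\[
z\qn{|\nu|}=u_\circ\beta_{i+1}\bigl(\qn{\mu_{i+1,i+1}}-\qn{n_{i+1}'}\bigr),\qquad
q^{-1}R_\nu^*=M_i-M_{i+1}+\beta_{i+1}\qn{\mu_{i+1,i+1}},
\]
so $E=E_i$. Thus the $i$-th inner sum in \eqref{split} equals
$(\det E_i)^{\pm1/2}[E_i]$.

\subsubsection{Final step}

It remains to see that $g_n\prod_i\det E_i=1$. The monomials
$\delta_i=\det(M_i/\beta_i)$ are periodic in $i$. As $E_i$ has rank $0$, its
prefactor $d_i/\beta_i$ does not affect the determinant, and
\[
\det E_i=\frac{\det M_{i+1}}{\det M_i}\,\beta_{i+1}^{-n_{i+1}'}
q^{-\binom{n_{i+1}'}2}
=\frac{\delta_{i+1}}{\delta_i}\,\tau_i^{-n_i}q^{-\binom{n_{i+1}'}2}.
\]
Because $\sum_in_i'=0$, we have $\sum_i\binom{n_i'}2=\Delta(n)$. Hence
$\prod_i\det E_i=g_n^{-1}$. This proves Proposition~\ref{prop:key} and
Theorem~\ref{thm:main}.\qed

\section{Four-dimensional limit}\label{sec:4d}

\begin{proof}[Proof of Theorem~\ref{thm:4d}]
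By Lemma~\ref{lem:weight}, $W(\lambda)$ has equally many brackets in its
numerator and denominator. Each has the form $[q^a]=-ha+O(h^3)$, and $a\ne0$ in
the denominator for generic $\gamma_i$. So the limit
$\psi_{4d}=\sum_k\psi_kx^k$ exists, with
$\psi_k=\lim_{h\to0}\sum_{k(\lambda)=k}W(\lambda)$. Divide $F_n^+-F_n^-=0$ by $h$
and let $h\to0$ in \eqref{F}:
\[
\sum_{k+r=n}\psi_k\Bigl\{\sum_i\bigl(k_i(k_i'+\gamma_i)+r_i(m_i+k_i')\bigr)\Bigr\}
\prod_i\binom{\tilde m_i+k_i'+r_i-1}{r_i}=0.
\]
Multiply by $x^n$, sum over $n$ by the binomial theorem, and cancel
$\prod_i(1-x_i)^{-\tilde m_i}$. With $\xi_i=x_i/(1-x_i)$ and
$y_i=\xi_i(1-x_{i+1})$, the result is
\begin{equation}\label{yeq}
\sum_k\psi_k\,y^k\sum_i
\bigl\{k_i(k_i'+\gamma_i)+\xi_i(m_i+k_i')(\tilde m_i+k_i')\bigr\}=0.
\end{equation}
The change of variables $x\mapsto y$, which also underlies
\cite[Lemma~5.1]{III}, is formally invertible. Iterating
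$\xi_i=y_i(1+\xi_{i+1})$ once around the cycle gives
$\xi_i=U_i(y)/(1-y_1\cdots y_N)$. So \eqref{yeq} is equation \eqref{FST} written
in the variables $y$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{I} Awata H., Hasegawa K., Kanno H., Ohkawa R., Shakirov Sh.,
Shiraishi J., Yamada Y., Non-stationary difference equation and affine Laumon
space: quantization of discrete Painlev\'e equation, \emph{SIGMA} \textbf{19}
(2023), 089, arXiv:2211.16772.

\bibitem{II} Awata H., Hasegawa K., Kanno H., Ohkawa R., Shakirov Sh.,
Shiraishi J., Yamada Y., Non-stationary difference equation and affine Laumon
space II: quantum Knizhnik--Zamolodchikov equation, \emph{SIGMA} \textbf{20}
(2024), 077, arXiv:2309.15364.

\bibitem{III} Awata H., Hasegawa K., Kanno H., Ohkawa R., Shakirov Sh.,
Shiraishi J., Yamada Y., Non-stationary difference equation and affine Laumon
space III: generalization to $\glN$, \emph{SIGMA} \textbf{22} (2026), 115,
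arXiv:2510.27142.

\bibitem{BF} Braverman A., Finkelberg M., Semi-infinite Schubert varieties and
quantum $K$-theory of flag manifolds, \emph{J.~Amer. Math. Soc.} \textbf{27}
(2014), 1147--1168.

\bibitem{BV} Bytsko A., Volkov A., Tetrahedron equation and cyclic quantum
dilogarithm identities, arXiv:1304.1641.

\bibitem{DK} Di Francesco P., Kedem R., The non-stationary $\glN$ affine Laumon
function and its difference equation, arXiv:2611.17719.

\bibitem{FFNR} Feigin B., Finkelberg M., Negu\c{t} A., Rybnikov L., Yangians and
cohomology rings of Laumon spaces, \emph{Selecta Math. (N.S.)} \textbf{17}
(2011), 573--607.

\bibitem{FR} Finkelberg M., Rybnikov L., Quantization of Drinfeld Zastava in
type~$A$, \emph{J.~Eur. Math. Soc.} \textbf{16} (2014), 235--271.

\bibitem{FP} Fu C., Peng L., Quantum dilogarithm identities and cyclic quivers,
arXiv:1305.5395.

\bibitem{GR} Gasper G., Rahman M., \emph{Basic hypergeometric series}, 2nd ed.,
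Cambridge University Press, 2004.

\bibitem{Ko} Koornwinder T.H., Special functions and $q$-commuting variables, in
\emph{Special Functions, $q$-Series and Related Topics}, Fields Inst. Commun.,
Vol.~14, Amer. Math. Soc., 1997, 131--166, arXiv:q-alg/9608008.

\bibitem{Mi1} Milne S.C., An elementary proof of the Macdonald identities for
$A_\ell^{(1)}$, \emph{Adv. Math.} \textbf{57} (1985), 34--70.

\bibitem{Mi2} Milne S.C., Balanced ${}_3\phi_2$ summation theorems for $U(n)$
basic hypergeometric series, \emph{Adv. Math.} \textbf{131} (1997), 93--187.

\bibitem{Ne} Negu\c{t} A., Affine Laumon spaces and a conjecture of Kuznetsov,
arXiv:1811.01011.

\bibitem{OS} Ohkawa R., Shiraishi J., $K$-theoretic wall-crossing formulas and
multiple basic hypergeometric series, arXiv:2402.04571.

\bibitem{Ro} Rosengren H., Elliptic hypergeometric series on root systems,
\emph{Adv. Math.} \textbf{181} (2004), 417--447, arXiv:math/0207046.

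\bibitem{Sh} Shakirov Sh., Non-stationary difference equation for $q$-Virasoro
conformal blocks, \emph{Lett. Math. Phys.} \textbf{114} (2024),
arXiv:2111.07939.

\bibitem{Yo} Yoshida Y., Euler transformation for multiple $q$-hypergeometric
series from wall-crossing formula of $K$-theoretic vortex partition function,
arXiv:2401.17198.

\bibitem{WC} \emph{Wall-crossing for quantum loop groups and quantum difference
equations}, preprint, arXiv:2612.28971.

\end{thebibliography}
\end{document}
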